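\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\T}{\mathbb{T}}
\newcommand{\tF}{\tilde F}\newcommand{\tS}{\tilde S}\newcommand{\tU}{\tilde U}
\newcommand{\oL}{\overline L}\newcommand{\oR}{\overline R}
\newcommand{\cR}{\mathcal R}\newcommand{\cL}{\mathcal L}\newcommand{\cT}{\mathcal T}
\newcommand{\rot}{\mathrm{rot}}

\begin{document}

\title[Sections and translation models]{Sections and translation models for conservative surface homeomorphisms with bounded periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an orientation preserving, non wandering homeomorphism of infinite order of a closed surface of genus $\geq2$. We prove that the periods of $f$ are bounded if and only if a power of $f$, isotopic to the identity, has sections that are crossed by all its non fixed recurrent orbits and have arbitrarily many disjoint iterates. In particular a section always exists, which answers a question of Le Calvez. We also prove that the periods are bounded if and only if a power of $f$ is modelled, through a degree one map and a change of time, on translation flows with no closed trajectory and no saddle connection.
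\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$. The basic example of a conservative map of $S$ with finitely many periodic points comes from a translation surface. One takes the flow in a minimal direction, slows it down so that it stops at the cone points, and passes to time one. Such a flow has many closed transversals: it suffices to follow a trajectory until it comes back near its starting point, to close it up and to tilt it. The closer the return, the more rarely the orbits cross the transversal.

We will show that this picture holds for every non wandering homeomorphism of infinite order whose periods are bounded, and that it characterizes these maps.

\subsection{Homeomorphisms with bounded periods}

A homeomorphism is \emph{non wandering} if every non empty open set meets one of its positive iterates. We call a point \emph{recurrent} if it is recurrent in both the future and the past. Our starting point is \cite[Theorem 1.3 and Proposition 1.5]{L2}.

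\begin{theorem}[Le Calvez]\label{th:LC}
Let $f$ be an orientation preserving and non wandering homeomorphism of $S$ whose periods are bounded. Then some power $F=f^q$, $q\geq1$, has fixed points, has no other periodic point, and is isotopic to the identity relative to its fixed point set. If $f$ is isotopic to the identity, one can take $q=1$.
\end{theorem}

This says little about the dynamics of $F$. When the fixed point set is finite, $F$ has a section that may pass through fixed points (Le Calvez and Sambarino \cite{LS}; see \cite[Section 1.4]{L2}). At the end of the introduction of \cite{L2}, Le Calvez asks whether a section always exists if $F$ is not the identity. He also suggests, informally, that $F$ is modelled on a minimal translation flow.

Several related results have been obtained since. Guih\'eneuf, Le Calvez and Passeggi \cite{GLP}, and independently Prasad \cite{P}, proved that a fully supported invariant probability measure with rational rotation direction forces infinitely many periodic points. Asaoka and Shibata \cite{AS} study prime periods when the periods are unbounded. Garc\'ia-Sassi, Guih\'eneuf and Lessa \cite{GGL}, following an idea of Handel, showed that in the absence of horseshoes the typical orbits of ergodic measures with positive speed track a geodesic lamination. Guih\'eneuf and Tal \cite{GT} studied bounded deviations from such laminations. In our setting there may be no invariant probability measure outside the fixed point set, which may itself be wild.

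\subsection{The main result}

If $F$ is isotopic to the identity, let $\tF$ be the lift of $F$ to the universal cover $\tS$ that commutes with the covering automorphisms. An oriented line of $\tS$ is a \emph{Brouwer line} if $\tF$ sends its closed left side into its open left side.

\begin{definition*}
A \emph{section} of $F$ is an oriented simple loop, not homologous to zero, whose lifts are Brouwer lines. A point \emph{crosses} the section if a lift of its orbit meets both sides of one of these lines. A \emph{complete system of sections} is a finite family of disjoint sections, with connected complement, such that every non fixed recurrent point crosses one of them. The system \emph{has height $n$} if its union $\lambda$ is disjoint from $F(\lambda),\dots,F^n(\lambda)$.
\end{definition*}

A complete system has at most $g$ loops. Lifted orbits can only cross the lifts of a section from right to left. Hence, in the associated infinite cyclic cover, every lift of the section is sent to its left by $F$ and to its right by $F^{-1}$. Our sections are therefore sections in the sense of \cite{L2}, and in addition they contain no fixed point.

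\begin{definition*}
Take a finite disjoint union of closed translation surfaces and a finite subset containing the cone points. Identifying some points of this subset gives a \emph{pinched translation surface} $X$; the images of the points of the subset are called \emph{singular}. A path in $X$ is \emph{horizontal} if, away from the singular points, it runs along horizontal lines without moving backward. We call $X$ an \emph{irrational bouquet} if it has one singular point, no closed horizontal trajectory and no horizontal saddle connection.

We say that $F$ is \emph{modelled on} $X$ if there are a map $h:S\to X$, of degree one onto each of the translation surfaces, and a homotopy $(h_t)_{t\in[0,1]}$ from $h$ to $h\circ F$, such that:
\begin{itemize}
\item every path $t\mapsto h_t(z)$ is horizontal, and is constant if $z$ is fixed;
\item every non fixed recurrent orbit has a point whose path is not constant.
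\end{itemize}
\end{definition*}

\begin{theorem}\label{th:main}
Let $f$ be an orientation preserving and non wandering homeomorphism of a closed oriented surface $S$ of genus $\geq2$. Exactly one of the following holds:
\begin{enumerate}
\item The periods of $f$ are unbounded.
\item The map $f$ has finite order.
\item Some power $F=f^q\neq\mathrm{Id}$, $q\geq1$, is isotopic to the identity and
\begin{enumerate}
\item for every $n\geq1$, it has a complete system of sections of height $n$;
\item it is modelled on an irrational bouquet.
\end{enumerate}
\end{enumerate}
Moreover, each of the properties \textup{(a)} and \textup{(b)} implies by itself that all periodic points of $F$ are fixed.
\end{theorem}

\begin{remark*}
Property (a) is a higher genus counterpart of the results of Kwapisz \cite{K} on the torus and of B\'eguin, Crovisier, Le Roux and Patou \cite{BCLP} on the annulus, which give curves or arcs disjoint from many of their iterates under an irrational pseudo-rotation. In (b), the length of the horizontal path depends on $z$; we do not claim a semi-conjugacy to a time one map.
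\end{remark*}

The proof also removes the hypothesis of full support from the periodic point criterion of \cite{GLP,P}, for non wandering maps. We write $\rot(\mu)\in H_1(S,\R)$ for the rotation vector of an invariant probability measure $\mu$.

\begin{corollary}\label{co:rot}
A non wandering homeomorphism $F$ of $S$ isotopic to the identity has unbounded periods if and only if it has an invariant probability measure $\mu$ with $\mu(\mathrm{fix}(F))<1$ and $\rot(\mu)\in\R\cdot H_1(S,\Z)$.
\end{corollary}

We will work under the following hypothesis.
\begin{itemize}
\item[(H)] The homeomorphism $F\neq\mathrm{Id}$ is non wandering, its fixed point set $P$ is non empty and contains every periodic point, and $F$ is isotopic to the identity relative to $P$.
\end{itemize}
Theorem \ref{th:main} reduces to two statements.

\begin{proposition}\label{pr:sections}
Under \textup{(H)}, the map $F$ has complete systems of sections of every height.
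\end{proposition}

\begin{proposition}\label{pr:model}
Under \textup{(H)}, the map $F$ is modelled on an irrational bouquet.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
If neither (1) nor (2) holds, a power of $f$ satisfies (H) by Theorem \ref{th:LC}, and (3) follows. The three cases are exclusive once the last assertion is proved.

Suppose that $F$ has a point of period $r>1$. Property (b) would give a non constant closed horizontal path, and an irrational bouquet has none. Suppose that this point crosses a system of height $n$. There are a lift $x$ of a point of its orbit and a lift $w$ of a section such that $\tF(x)$ is on the left of $w$ and $x$ is not. Write $\tF^r(x)=Tx$. The line $Tw$ is crossed after $w$, and $\tF^{r+1}(x)$ is on its left. The line $\tF^n(w)$ misses $Tw$ and has the same ends at infinity as $w$. So $\tF^n(x)$ is on the right of $Tw$, which gives $n\leq r$. Thus (a) fails too.
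\end{proof}

\subsection{Plan of the article}

We imitate the construction of closed transversals for flows, so we first need a substitute for flow lines. After the preliminaries of Section \ref{s:prelim}, it is provided in Section \ref{s:lines}: every orbit lies on an invariant line, all of whose points follow it for as long as we wish. In Section \ref{s:sections} we glue the strips between such lines into immersed cylinders on which $F$ is a translation, and we deduce that sections exist. In Section \ref{s:lam} we use them to build a geodesic lamination, and we prove Proposition \ref{pr:sections} and Corollary \ref{co:rot}. Proposition \ref{pr:model} is proved in Section \ref{s:model}.

\section{Definitions, notations and preliminaries}\label{s:prelim}

From now on $F$ satisfies (H), and $\T=\R/\Z$.

\subsection{Recurrence}\label{ss:rec}
The powers of a non wandering homeomorphism are non wandering, and its recurrent points form a dense $G_\delta$ set. If a lift to a covering space has a non empty wandering open set, then neither half-orbit of this set is relatively compact. See \cite[Propositions 2.2 and 2.3]{L2}.

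A point $z$ of a universal cover will be called \emph{recurrent} if its projection is. A \emph{return sequence} of $z$ consists of integers $n_k\to+\infty$ and covering automorphisms $T_k$ such that $T_k^{-1}\tF^{n_k}(z)\to z$.

\subsection{Brouwer lines and tubes}\label{ss:tubes}
In this subsection $\tF$ is any orientation preserving homeomorphism of a plane. The open sides of an oriented proper line $a$ are $L(a)$ and $R(a)$, and their closures are $\oL(a)$ and $\oR(a)$. For a Brouwer line $a$, set
$$B^-(a)=\bigcup_{n\geq0}\tF^n(R(a)),\quad B^+(a)=\bigcup_{n\geq0}\tF^{-n}(L(a)),\quad O(a)=B^-(a)\cap B^+(a).$$
These sets are open and invariant. The sets $B^\pm(a)$ are unbounded, connected and simply connected, and $O(a)/\tF$ is an open annulus. We say that the points of $O(a)$ \emph{cross} $a$. If $\oR(a)\cap\oR(a')=\emptyset$, then $B^-(a)\cap B^-(a')=\emptyset$; the same holds for $\oL$ and $B^+$.

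Write $a<b$ if $\oR(a)\cap\oL(b)=\emptyset$. If $a\leq b$, the set
$$O(a,b)=O(a)\cap O(b)=B^-(a)\cap B^+(b)$$
is contained in $O(c)$ whenever $a\leq c\leq b$.

An \emph{invariant line} in $O(a)$ is an injective path $\ell:\R\to O(a)$ with $\ell(t+1)=\tF(\ell(t))$. It is the preimage of an essential simple loop of $O(a)/\tF$, and need not be closed in the plane. If $V\subset O(a)$ is open, connected and invariant, then $V/\tF$ contains an essential simple loop through any given point. So every point of $V$ lies on an invariant line contained in $V$.

If $a<b$ and $\ell\subset O(a,b)$ is an invariant line, we call $Y=\oR(a)\cup\ell\cup\oL(b)$ a \emph{tube}. It is the union of two closed half-planes and a compact arc, so it is closed and connected. Two tubes whose four half-planes are pairwise disjoint are disjoint.

\begin{lemma}\label{l:tube}
The complement of $Y$ is the disjoint union of two open sets, its left and right \emph{sides}, such that:
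\begin{enumerate}
\item two points of one orbit that are outside $Y$ are on the same side;
\item if $a\leq c\leq b$, a point of $O(c)\setminus Y$ is on the left of $Y$ if and only if it is on the left of $\ell$ in $O(c)$;
\item the two ends of the strip between $a$ and $b$ are on different sides.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Pi=B^+(a)\cap B^-(b)$ is the increasing union of the open strips between $\tF^{-n}(a)$ and $\tF^n(b)$. It is an invariant plane that contains $O(c)$ and the complement of $Y$, and $\ell$ is a proper line in $\Pi$. Define the sides of $Y$ by the two components of $\Pi\setminus\ell$. These components are invariant, which gives (1), and (2) is clear. A path joining the two ends of the strip has intersection number $\pm1$ with $\ell$, which gives (3).
\end{proof}

\subsection{Transverse foliations}\label{ss:fol}
Let $U$ be a component of $S\setminus P$, let $\tU$ be its universal cover, and let $G$ be the group of covering automorphisms. This group is free. We also write $\tF$ for the lift of $F|_U$ given by the isotopy; it commutes with $G$.

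By \cite{L1}, the plane $\tU$ has a $G$-invariant oriented foliation by Brouwer lines, such that each $z$ is joined to $\tF(z)$ by a path crossing the leaves from right to left. The leaves crossed by $z$ are those met by the concatenation of these paths along its orbit. They are ordered by $<$ like an open interval. We write $[a,b]$ for the set of leaves $c$ with $a\leq c\leq b$. We will use three elementary facts.
\begin{itemize}
\item Two leaves greater than a given leaf are comparable or have disjoint closed left sides.
\item A leaf with non trivial stabilizer lifts a closed leaf. The lifts of a closed leaf form a locally finite family, and no element of $G\setminus\{\mathrm{Id}\}$ preserves two of them, because maximal cyclic subgroups of $G$ are malnormal.
\item If $z$ is recurrent and crosses $a\leq b$, then for large $k$ it crosses $T_ka$ and $T_kb$, at times $n_k+O(1)$. The same holds in the past.
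\end{itemize}

Two pairs of leaves $(a,b)$ and $(a',b')$ are \emph{linked} if $\oR(a)$, $\oR(a')$, $\oL(b)$, $\oL(b')$ are pairwise disjoint and occur in this cyclic order or in the opposite one. In the language of \cite{LT1,LT2}, transverse paths from $a$ to $b$ and from $a'$ to $b'$ then intersect transversally. By \cite[Theorem M]{LT2}, a transverse trajectory with a transverse self-intersection forces a periodic point in $U$. Under (H) we get the following.

\begin{theorem}[Le Calvez--Tal]\label{th:LT}
If $(a,b)$ and $(a',b')$ are linked and $T,T'\in G$, no point crosses all four leaves $Ta$, $Tb$, $T'a'$, $T'b'$.
\end{theorem}

\subsection{Annuli}\label{ss:ann}
We need three known results about homeomorphisms of annuli that are isotopic to the identity.
\begin{itemize}
\item[(A1)] If such a map of the open annulus is non wandering and has no periodic point, its recurrent points have a common irrational rotation number \cite[Theorem 1.1]{L2}.
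\item[(A2)] If two recurrent points, possibly on the boundary, have different rotation numbers, then either every rational number between them is realized by a periodic orbit, or an essential simple loop of the interior is disjoint from its image (\cite{L1}; see \cite[Theorem 2.1]{GLP}).
\item[(A3)] If $T\in G\setminus\{\mathrm{Id}\}$, one can add a boundary circle to $\tU/T$ so that the map induced by $\tF$ extends and fixes this circle pointwise, with rotation number $0$. One uses the circle at infinity if $U$ is hyperbolic, and prime ends if $U$ is an annulus \cite[Sections 2.3 and 2.4]{GLP}.
\end{itemize}

\subsection{Laminations}\label{ss:lam}
Fix a hyperbolic metric on $S$. The lift $\tF$ to $\tS$ has bounded displacement, so it extends by the identity to the circle at infinity. We refer to \cite{CEG,CB} for geodesic laminations. Such a lamination is the union of finitely many minimal sublaminations and finitely many isolated leaves. If it is a union of minimal sublaminations and has no closed leaf, then it carries a transverse measure of full support with no atom. In that case only countably many lifted leaves bound a complementary region. The other ones will be called \emph{regular}; they share no end with another leaf.

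\section{Invariant lines}\label{s:lines}

We work in $\tU$, with the notations of Subsection \ref{ss:fol}. Two points \emph{split in the future} if they respectively cross leaves $b$ and $b'$ with $\oL(b)\cap\oL(b')=\emptyset$. These leaves can be replaced by any later leaves crossed by the two points. Splitting is an open condition on the pair, and depends only on the two orbits. \emph{Splitting in the past} is defined with right sides. Each statement about the future has a counterpart for the past, obtained by considering $F^{-1}$.

\subsection{Density of splitting pairs}

\begin{lemma}\label{l:noncyclic}
Let $N\subset\tU$ be an open disk. No cyclic subgroup of $G$ contains all the elements $T$ such that $\tF^n(N)\cap TN\neq\emptyset$ for some $n\in\Z$.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $V$ be the component, containing the projection of $N$, of the $F$-orbit of this projection. The image of $\pi_1(V)$ in $G$ is trivial or cyclic, and $F^k(V)=V$ for some $k\geq1$. Add to $V$ all the disks of $U$ bounded by simple loops of $V$. We get an $F^k$-invariant open set $A$, which is a disk or an essential annulus of $U$. It is not a disk, because a fixed point free orientation preserving homeomorphism of the plane has only wandering points.

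Let $T$ generate $\pi_1(A)$, and let $\hat F$ be the map induced by $\tF^k$ on $\hat U=\tU/T$. Since $\tF$ commutes with $G$, the annulus $A$ lifts to an essential $\hat F$-invariant annulus $\hat A\subset\hat U$ whose ends are preserved. The restriction of $\hat F$ to $\hat A$ is conjugate to $F^k|_A$, so it is non wandering. By (A1), (A3) and (A2), some essential simple loop $c\subset\hat U$ is disjoint from its image.

The points of $c$ are wandering, so the iterates of $c$ miss $\hat A$ and all lie on the same side of it. The open annulus between $c$ and $\hat F(c)$ is wandering, and one of its half-orbits stays between $c$ or $\hat F(c)$ and an essential loop of $\hat A$. This contradicts Subsection \ref{ss:rec}.
\end{proof}

If $z$ crosses a leaf $\phi$, let $I(z,\phi)$ be the set of leaves $\geq\phi$ crossed by $z$.

\begin{lemma}\label{l:periodic}
Let $z$ be recurrent and cross two leaves $\phi<T\phi$, where $T\in G$. If $z$ and $Tz$ do not split in the future, then $I(z,\phi)=\bigcup_{j\geq0}T^j[\phi,T\phi]$.
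\end{lemma}

\begin{proof}
Put $I=I(z,\phi)$ and $J=[\phi,T\phi]$. Every leaf of $I$ is comparable with every leaf of $TI$.

Suppose that $T^r\phi\in I$ and $T^{r+1}\phi\notin I$. Then $I\subset J\cup\dots\cup T^rJ$. By recurrence, $I$ contains infinitely many disjoint translates $T_kJ$. One of them lies in the interior of some $T^jJ$, so $T^{-j}T_k\neq\mathrm{Id}$ preserves a leaf $\psi\in J$. Then infinitely many lifts $T_k\psi$ of a closed leaf meet a compact path from $\phi$ to $T^{r+1}\phi$, which is impossible. So $I$ contains all the $T^jJ$, $j\geq0$.

If $I$ is larger than their union, this union has a supremum $\psi$ in $I$. Its supremum in $TI$ is $T\psi$, and comparability gives $T\psi=\psi$. Thus $\psi$ lifts a closed leaf. By recurrence, $z$ later crosses other lifts of this closed leaf; let $\psi'$ be the first one. Then $T\psi'$ is the first one crossed by $Tz$ after $\psi$, and comparability gives $T\psi'=\psi'$. But $T$ cannot preserve both $\psi$ and $\psi'$.
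\end{proof}

\begin{lemma}\label{l:cyclic}
Let $z$ be recurrent and $I=I(z,\phi)$. The group $G(I)$ of elements of $G$ that send a final segment of $I$ onto a final segment of $I$ is trivial or cyclic.
\end{lemma}

\begin{proof}
If $I$ contains a lift of a closed leaf, then the lifts of this leaf in $I$ form an increasing cofinal sequence. Each element of $G(I)$ shifts a tail of this sequence, and this defines an injective morphism $G(I)\to\Z$.

Otherwise, two distinct elements of $G(I)$ agree on no leaf of $I$. We get a total bi-invariant order by setting $T\prec T'$ if $T\psi<T'\psi$ for all large $\psi\in I$. Let $T\succ\mathrm{Id}$ and $T'$ be given, and take $\psi$ large. The sequence $(T^j\psi)_{j\geq0}$ is cofinal, since $T$ preserves no leaf of $I$. So $T^j\psi>T'\psi$ for some $j$, and this inequality persists beyond $\psi$. The order is therefore Archimedean. By H\"older's theorem $G(I)$ is abelian, hence trivial or cyclic.
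\end{proof}

\begin{proposition}\label{pr:split}
For every leaf $\phi$, the pairs that split in both the future and the past form a dense open subset of $O(\phi)\times O(\phi)$.
\end{proposition}

\begin{proof}
We first show that every open disk $N$ contains a pair that splits in the future. Suppose not. Shrinking $N$, we may assume that it projects injectively and lies strictly between a leaf $\psi$ and $\tF(\psi)$. Let $z\in N$ be recurrent, with $\tF^n(z)\in TN$ and $n\geq1$. Then $z$ crosses $\psi<T\psi$, and $z$ and $Tz$ do not split in the future. By Lemma \ref{l:periodic}, the set $I(z,\psi)$ is determined by $T$, and $T\in G(I(z,\psi))$.

So $I(z,\psi)$ takes countably many values on the recurrent points of $N$. By Baire's theorem, it takes one value $I$ on a dense set of recurrent points of a disk $N'\subset N$. Every $T$ with $\tF^n(N')\cap TN'\neq\emptyset$ for some $n$ then belongs to $G(I)$. This contradicts Lemmas \ref{l:noncyclic} and \ref{l:cyclic}.

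Now let $N,N'\subset O(\phi)$ be open disks. There are leaves $b_1,b_2>\phi$ with disjoint closed left sides, each crossed by a point of $N$, and similar leaves $b'_1,b'_2$ for $N'$. If every $b_i$ were comparable with every $b'_j$, both $b'_1$ and $b'_2$ would be smaller than $b_1$, which is absurd. So some pair of $N\times N'$ splits in the future. The same holds for the past, and both conditions are open.
\end{proof}

\subsection{Invariance of the components of $O(a,b)$}

The first half of the next proof is the forcing argument of \cite{LT1}.

\begin{lemma}\label{l:K23}
Let $a_1,a_2$ be leaves with disjoint closed right sides, and $b_1,b_2,b_3$ leaves with pairwise disjoint closed left sides. Then $B^-(a_i)\cap B^+(b_j)=\emptyset$ for some $i$ and $j$.
\end{lemma}

\begin{proof}
We first claim that if $(a,b)$ and $(a',b')$ are linked, then $O(a,b)$ or $O(a',b')$ is empty. Otherwise they contain recurrent points $z$ and $z'$. Choose leaves $\bar a<a$ and $\bar b>b$ crossed by $z$, such that $[\bar a,a]$ and $[b,\bar b]$ each contain a translate of $[a,b]$. Choose $\bar a'$ and $\bar b'$ in the same way for $z'$.

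The new pairs are linked, so the connected open sets $B^-(\bar a)\cup B^+(\bar b)$ and $B^-(\bar a')\cup B^+(\bar b')$ meet. The two sets $B^-$ are disjoint, and so are the two sets $B^+$. Hence $O(\bar a,\bar b')$ or $O(\bar a',\bar b)$ contains a point. This point crosses a translate of $[a,b]$ and a translate of $[a',b']$, contrary to Theorem \ref{th:LT}. The claim is proved.

Suppose now that the six intersections of the statement are non empty. An orbit from $R(a_2)$ to $L(b_2)$ stays in $L(a_1)\cap R(b_1)$. An orbit from $R(a_2)$ to $L(b_1)$ meets $L(a_1)\cap L(b_1)$. An orbit from $R(a_1)$ to $L(b_2)$ meets $R(a_1)\cap R(b_1)$. As these three sets are non empty, $a_1<b_1$. Likewise $a_i<b_j$ for all $i,j$, so the five half-planes are pairwise disjoint. In their cyclic order, two of the $b_j$ lie in the same interval between $a_1$ and $a_2$. This gives linked pairs $(a_1,b_j)$ and $(a_2,b_{j'})$, contrary to the claim.
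\end{proof}

\begin{lemma}\label{l:hole}
Let $a,b$ be leaves and $c$ a loop in $W=B^-(a)\cup B^+(b)$. Then $W$ is dense in every bounded component of $\tU\setminus c$.
\end{lemma}

\begin{proof}
Suppose that such a component contains a non empty open set $N$ disjoint from $W$. By Proposition \ref{pr:split}, there are two leaves with disjoint closed right sides, each crossed by a point of $N$. One of them, say $a'$, has $a$ on its left. We cannot have $R(a')\subset R(a)$, because $N$ misses $B^-(a)$. So $\oR(a')\cap\oR(a)=\emptyset$.

In the same way, there are four leaves with pairwise disjoint closed left sides, each crossed by a point of $N\cap B^-(a')$. Three of them, say $b_1,b_2,b_3$, satisfy $\oL(b_j)\cap\oL(b)=\emptyset$. The set $B^+(b_j)$ is connected, unbounded and meets $N$, so it meets $c$. It misses $B^+(b)$, so it meets $B^-(a)$. It also meets $B^-(a')$, which contradicts Lemma \ref{l:K23}.
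\end{proof}

\begin{proposition}\label{pr:inv}
For all leaves $a\leq b$, every connected component of $O(a,b)$ is invariant by $\tF$. Consequently, each of its points lies on an invariant line contained in it.
\end{proposition}

\begin{proof}
Suppose that a component $V$ satisfies $\tF(V)\neq V$. By Proposition \ref{pr:split}, there are points $z_1,z_2,z_3\in V$ and leaves $a_i\leq a$, $b_i\geq b$ crossed by $z_i$, such that the $\oR(a_i)$ are pairwise disjoint and the $\oL(b_i)$ are pairwise disjoint. The open sets $W_i=B^-(a_i)\cup B^+(b_i)$ lie in $W=B^-(a)\cup B^+(b)$. A point belongs to at most one $B^-(a_i)$ and to at most one $B^+(b_i)$, so
$$W_1\cap W_2\cap W_3=\emptyset.$$

Let $c_i$ be a loop that goes from $z_i$ to $\tF(z_i)$ in $B^-(a_i)$ and comes back in $B^+(b_i)$. The Mayer--Vietoris map $H_1(W)\to H_0(O(a,b))$ is injective, and sends each $[c_i]$ to $[\tF(V)]-[V]\neq0$. So the three loops have the same non zero class in $H_1(W)$. They therefore have the same non zero winding number around some point $x\notin W$. By Lemma \ref{l:hole}, each $W_i$ is dense in a neighborhood of $x$. This is a contradiction.
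\end{proof}

\section{Construction of sections}\label{s:sections}

\subsection{Immersed cylinders}

We can now show that every recurrent point splits from its close returns.

\begin{proposition}\label{pr:returns}
If $(n_k,T_k)$ is a return sequence of a recurrent point $z\in\tU$, then $z$ and $T_kz$ split in the future for all large $k$.
\end{proposition}

\begin{proof}
Otherwise, passing to a subsequence, we may assume that they never split. Let $z$ cross $\phi$, and put $I=I(z,\phi)$. By Lemma \ref{l:periodic}, for large $k$ the element $T_k$ belongs to $G(I)$ and moves every leaf of $I$ forward. By Lemma \ref{l:cyclic}, $T_k=T^{p_k}$, where $T$ generates $G(I)$ and $p_k\neq0$. The element $T$ preserves no leaf of $I$. After moving $\phi$ forward and possibly inverting $T$, we get $I=\bigcup_{j\geq0}T^j[\phi,T\phi]$.

Let $\Omega$ be the union of the leaves of $\bigcup_{j\in\Z}T^j[\phi,T\phi]$. It is path connected and $T$-invariant. Replacing $z$ by an iterate, we may assume that $\Omega$ contains the forward orbit of $z$.

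The set of $x\in O(\phi,T\phi)$ that split from $Tx$ in the future is open. It is also dense. Otherwise, by Lemma \ref{l:periodic}, all recurrent points of some open set would cross the same leaves after $\phi$, contrary to Proposition \ref{pr:split}. The same holds for the past. So some point crosses leaves $a<\phi$ and $b>T\phi$ with
$$\oR(a)\cap\oR(Ta)=\emptyset,\qquad\oL(b)\cap\oL(Tb)=\emptyset.$$
Proposition \ref{pr:inv} gives a tube $Y=\oR(a)\cup\ell\cup\oL(b)$, which is disjoint from $TY$. Put $Y_j=T^jY$.

The lines $\ell$ and $T\ell$ lie in $O(T\phi)$. By Lemma \ref{l:tube}(2), we can name the sides of $Y_j$ as $E_j^\pm=T^jE_0^\pm$, so that $Y_{j+1}\subset E_j^+$ and $Y_j\subset E^-_{j+1}$. The union of a tube and one of its sides is connected, so
$$Y_j\cup E_j^-\subset E_{j+1}^-,\qquad Y_{j+1}\cup E^+_{j+1}\subset E_j^+.$$
Thus the open sets $Z_j=E_j^+\cap E_{j+1}^-=T^jZ_0$ are pairwise disjoint.

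If a leaf of $\Omega$ lay in $\oL(b)$, then $T^j\phi$ would lie in $L(b)\cap L(Tb)$ for large $j$. So $\Omega$ misses $\oL(b)$, and likewise $\oR(a)$. It follows that the forward orbit of $z$ enters no $L(T^jb)$, and hence misses every $Y_j$. It also follows that $\Omega\cap Y$ is relatively compact.

Join $z$ to a point of $\ell\cap\phi$ by a path in $\Omega$. This path meets only finitely many $Y_j$. So $z\in E^-_j\cap E^+_{-j}$ for large $j$, and therefore $z\in Z_i$ for some $i$. By Lemma \ref{l:tube}(1), the forward orbit of $z$ stays in $Z_i$. Then the points $T_k^{-1}\tF^{n_k}(z)\in Z_{i-p_k}$ cannot converge to $z$.
\end{proof}

\begin{proposition}\label{pr:cylinder}
Let $(n_k,T_k)$ be a return sequence of a recurrent point $z\in\tU$.
\begin{enumerate}
\item For large $k$ there is a local homeomorphism $A:\T\times\R\to U$ with $F(A(s,t))=A(s,t+1)$. Its image contains the projection of $z$, and the loop $A(\cdot,0)$ represents the conjugacy class of $T_k$.
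\item The point $z$ lies in a component $V$ of some set $O(\phi,b)$ such that one compact set meets every orbit of $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z$ cross $\phi$, and put $T=T_k$ with $k$ large. By Proposition \ref{pr:returns}, the point $z$ crosses leaves $\phi<T\phi<b$ with $\oL(b)\cap\oL(Tb)=\emptyset$. Let $V$ be the component of $O(\phi,b)$ containing $z$, and let $\ell\subset V$ be an invariant line through $z$.

The sets $V$ and $TV$ are disjoint and lie in $O(T\phi)$. So $\ell$ and $T\ell$ bound a closed strip $Q$ in $O(T\phi)$, and $Q/\tF$ is a compact annulus. Choose a homeomorphism $\tilde A:[0,1]\times\R\to Q$ with
$$\tilde A(s,t+1)=\tF(\tilde A(s,t)),\qquad\tilde A(0,t)=\ell(t),\qquad\tilde A(1,t)=T\ell(t).$$
Extend it to $\R^2$ by $\tilde A(s+1,t)=T\tilde A(s,t)$.

If $Q$ is on the left of $\ell$, it is on the right of $T\ell$, and conversely. So $Q$ and $T^{-1}Q$ are adjacent to $\ell$ from opposite sides. Hence $\tilde A$ is a local homeomorphism, and it induces the map $A$ of (1).

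Every component of $V\setminus\ell$ accumulates on $\ell$, so it meets the interior of $Q$ or of $T^{-1}Q$. It lies in $O(\phi)\cap O(T\phi)$ and misses $T^{-1}\ell\cup\ell\cup T\ell$, so it is contained in that strip. Thus every orbit of $V$ meets $\tilde A([-1,1]\times[0,1])$.
\end{proof}

\subsection{Lyapunov maps}

Let $\Theta:S\to\T$ be continuous, with class $[\Theta]\in H^1(S,\Z)$ and lift $\tilde\Theta:\tS\to\R$. The function $\tilde\Theta\circ\tF-\tilde\Theta$ descends to a function $\Delta:S\to\R$, the \emph{increment} of $\Theta$. For every invariant probability measure $\mu$,
\begin{equation}\label{e:flux}
\int\Delta\,d\mu=\langle[\Theta],\rot(\mu)\rangle.
\end{equation}
We call $\Theta$ a \emph{Lyapunov map} if $\Delta\geq0$ everywhere and $\Delta>0$ wherever $\Theta\neq0$. Its \emph{speed} is the maximum of \eqref{e:flux} over $\mu$. It \emph{detects} a recurrent point if $\Delta$ does not vanish identically on its orbit; in that case $\tilde\Theta$ tends to $+\infty$ along the lifted orbit. A finite sum of Lyapunov maps is a Lyapunov map.

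\begin{lemma}\label{l:lyap}
In the setting of Proposition \ref{pr:cylinder}, for large $k$ the projection of $z$ is detected by a Lyapunov map whose class is Poincar\'e dual to $\pm[T_k]\in H_1(S,\Z)$.
\end{lemma}

\begin{proof}
Let $\chi(t)=\max(0,\min(t,1))$. For $x\in S$ put
$$\Theta(x)=\sum_{A(s,t)=x}\big(\chi(t)+\Z\big),\qquad\Delta(x)=\sum_{A(s,t)=x}\big(\chi(t+1)-\chi(t)\big).$$
Only preimages in the compact set $\T\times[-1,1]$ contribute. As $A$ is a local homeomorphism, both sums are finite and continuous in $x$, and they vanish on $P$. The relation $F(A(s,t))=A(s,t+1)$ gives $\Theta\circ F-\Theta=\Delta$ modulo $\Z$. So $\Delta$ differs from the increment of $\Theta$ by a constant, which is $0$ because $\tF$ fixes the lifts of $P$.

We have $\Delta\geq0$, and $\Delta>0$ on $A(\T\times(-1,1))$. This set contains $\{\Theta\neq0\}$ and meets the projected orbit of $z$. Finally, $[\Theta]$ is the push-forward by $A$ of the compactly supported class defined by $\chi$, which is dual to the core circle of $\T\times\R$. So $[\Theta]$ is dual to $\pm[A(\cdot,0)]$.
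\end{proof}

\begin{proposition}\label{pr:level}
The map $F$ has a complete system of sections. If every non fixed recurrent point is detected by a Lyapunov map of speed at most $1/(8gn)$, there is such a system of height $n$.
\end{proposition}

\begin{proof}
For every non fixed recurrent point, choose a Lyapunov map detecting it, using Lemma \ref{l:lyap} or the hypothesis. Select at most $2g$ of these maps whose classes span the same subspace as all of them. The lift of each chosen map differs by a bounded function from a linear combination of lifts of the selected ones. So the sum $\Theta$ of the selected maps detects every non fixed recurrent point. Let $\Delta$ be its increment.

Under the additional hypothesis, $\Theta$ has speed at most $1/(4n)$. In that case replace $\tilde\Theta$ by $\frac1N\sum_{0\leq j<N}\tilde\Theta\circ\tF^j$. The new increment is $\frac1N\sum_{0\leq j<N}\Delta\circ F^j$. Where it vanishes, the new map coincides with the old one, and so is zero. We thus still have a Lyapunov map detecting the same points. For large $N$ its increment is everywhere at most $1/(2n)$, since limits of empirical measures are invariant. We keep the notations $\Theta$ and $\Delta$.

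Choose $\eta>0$ such that $\Delta\geq\eta$ on $\Theta^{-1}([1/4,3/4])$. Let $\Theta'$ be a smooth map at distance less than $\min(\eta/2,1/8)$ from $\Theta$. Let $\lambda$ be a regular level set of $\Theta'$, for a value close to $1/2$. On the preimage of $\lambda$ we have $\tilde\Theta'\circ\tF>\tilde\Theta'$. Under the additional hypothesis we have there
$$0<\tilde\Theta'\circ\tF^j-\tilde\Theta'<1\qquad(1\leq j\leq n),$$
so that $F^j(\lambda)\cap\lambda=\emptyset$ for these $j$.

A lift of an essential component of $\lambda$ is disjoint from its image and has the same ends. It is therefore a Brouwer line for one of its orientations. Among the essential components, oriented in this way, choose $\lambda_1,\dots,\lambda_r$ whose homology classes form a basis of the span of all the components. Being homologically independent, they are sections with connected complement.

The class $[\Theta]$ is a linear combination of the classes dual to the $\lambda_i$. So $\tilde\Theta$ is bounded along every orbit that crosses none of them. Hence the system is complete.
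\end{proof}

\section{The lamination of recurrent orbits}\label{s:lam}

We now work in $\tS$, with group of covering automorphisms $G_S$. Fix a complete system of sections and call their lifts \emph{walls}. The walls are disjoint Brouwer lines with pairwise distinct ends. In the disk model, only finitely many have diameter larger than a given positive number. Let $w^*$ be the oriented geodesic with the same ends as the wall $w$.

Let $\cR\subset\tS$ be the set of lifts of non fixed recurrent points. A point $z\in\cR$ crosses a wall, so by recurrence it crosses a bi-infinite sequence of walls $\dots<w_{-1}<w_0<w_1<\cdots$. As $j\to+\infty$, the sets $R(w_{-j})$ and $L(w_j)$ shrink to two distinct points $\alpha(z)$ and $\omega(z)$ at infinity. These are the limits of the orbit, and they are not ends of walls.

Let $\gamma(z)$ be the oriented geodesic from $\alpha(z)$ to $\omega(z)$. It crosses $w^*$ if and only if $z$ crosses $w$. The map $\gamma$ is equivariant and constant on orbits. It is continuous on $\cR$, because crossing a wall is an open condition.

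\begin{lemma}\label{l:walltube}
If $z\in\cR$ crosses two walls $a<b$, then $O(a,b)$ contains an invariant line through $z$.
\end{lemma}

\begin{proof}
Let $U$ be the component of $S\setminus P$ containing the projection of $z$. Lift the inclusion to $\iota:\tU\to\tS$, with $\iota(z_0)=z$ for some $z_0$. This map intertwines the two lifts $\tF$. Apply Proposition \ref{pr:cylinder}(2) to $z_0$, to get a component $V$ of some $O(\phi,\psi)$ and a compact set $C$ meeting all its orbits.

For a return sequence of $z_0$ and large $k$, we have $z_0\in T_kV$, since $V$ is open and invariant. The sets $\iota(T_kC)$ stay at bounded distance from $\tF^{n_k}(z)$, so they converge to $\omega(z)$. Thus there is $T$ with $z_0\in TV$ and $\iota(TC)\subset L(b)$. Likewise there is $T'$ with $z_0\in T'V$ and $\iota(T'C)\subset R(a)$.

The component of $z_0$ in $O(\min(T\phi,T'\phi),\max(T\psi,T'\psi))$ lies in $TV\cap T'V$. It is invariant by Proposition \ref{pr:inv}. Its image by $\iota$ is an open, connected and invariant subset of $O(a,b)$ containing $z$.
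\end{proof}

\begin{proposition}\label{pr:lam}
The closure $\cL$ of $\gamma(\cR)$ is the set of lifted leaves of an oriented geodesic lamination $\Lambda$, which is a union of minimal laminations and has no closed leaf. Every half-leaf crosses infinitely many geodesics $w^*$, always from right to left.
\end{proposition}

\begin{proof}
Suppose that $\gamma(z)$ and $\gamma(z')$ cross. By Lemma \ref{l:walltube}, there are tubes through $z$ and $z'$ whose half-planes are small neighborhoods of the four ends. These tubes are disjoint, although they join linked pairs of half-planes, which is absurd. So we get a lamination $\Lambda$.

Let $(n_k,T_k)$ be a return sequence of $z\in\cR$. Then $T_k\neq\mathrm{Id}$ for large $k$, and $T_k^{-1}\gamma(z)\to\gamma(z)$. Suppose that $\gamma(z)$ lifts a closed geodesic. Then the $T_k$ eventually belong to its cyclic stabilizer. Lemma \ref{l:lyap} gives a Lyapunov map detecting the projection of $z$, whose class is dual to one of the $\pm[T_k]$ and so vanishes on this stabilizer. Then $\tilde\Theta(\tF^{n_k}(z))$ is bounded, a contradiction.

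So the projection of $\gamma(z)$ is neither closed nor isolated, and it lies in a minimal sublamination. There are finitely many of these, so $\Lambda$ is their union. Each of them crosses the projections of the $w^*$, and so does each of its half-leaves, infinitely often. The direction of crossing passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sections}]
Let $(n_k,T_k)$ be a return sequence of $z\in\cR$. By \eqref{e:flux}, Lemma \ref{l:lyap} and Proposition \ref{pr:level}, it suffices to prove that the intersection number $[T_k]\wedge\rot(\mu)$ tends to $0$, uniformly over ergodic measures $\mu$. We may assume that $\mu(P)=0$, since otherwise $\rot(\mu)=0$.

As $T_k^{-1}\gamma(z)\to\gamma(z)$, the class $[T_k]$ is represented by a leaf segment of $\Lambda$ followed by a transverse geodesic arc $\sigma_k$. These arcs can be taken in a fixed transversal, shrinking to a point. Let $l_k$ be the infimum of the lengths of the non trivial leaf segments with both ends on $\sigma_k$. Since no leaf is closed, $l_k\to+\infty$.

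Let $D$ bound the displacement of $\tF$. Let $(n'_j,T'_j)$ be a return sequence of a lift of a $\mu$-typical point, so that $[T'_j]/n'_j\to\rot(\mu)$. The class $[T'_j]$ is represented by a leaf segment of length at most $Dn'_j+O(1)$, followed by a short arc. Fix $k$. Leaves do not cross, so apart from a contribution bounded independently of $j$, the intersections of the two loops lie on $\sigma_k$. Therefore
$$|[T_k]\wedge[T'_j]|\leq Dn'_j/l_k+O(1).$$
Letting $j\to+\infty$ gives $|[T_k]\wedge\rot(\mu)|\leq D/l_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:rot}]
If the periods are unbounded, take the measure carried by a non fixed periodic orbit. Conversely, suppose that the periods are bounded, that $\mu(\mathrm{fix}(F))<1$, and that $\rot(\mu)=tv$ with $t\in\R$ and $v\in H_1(S,\Z)$. Then (H) holds by Theorem \ref{th:LC}.

The proofs of Propositions \ref{pr:level} and \ref{pr:sections} give Lyapunov maps of arbitrarily small speed that detect all non fixed recurrent points. By Poincar\'e recurrence, their integrals \eqref{e:flux} are positive. So $t\Z$ contains arbitrarily small positive numbers, which is absurd.
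\end{proof}

\section{The translation model}\label{s:model}

We keep the notations of Section \ref{s:lam}. The model will be found in a product of two trees, as in Guirardel's construction of the core \cite{G}.

\subsection{A transverse coordinate}

Fix a transverse measure $m$ on $\Lambda$ of full support. The measure of the set of leaves separating two points is a pseudo-distance on $\tS$. The associated metric space $\cT$ is the real tree dual to $(\Lambda,m)$. The image $A_w\subset\cT$ of $w^*$ is a line, on which the stabilizer of $w$ acts by non trivial translations.

A \emph{piece} is a component $M$ of the complement of the walls. Let $M^*$ be the closed convex set bounded by the geodesics $w^*$, $w\subset\partial M$. A \emph{band} of $M$ is a non empty set consisting of all the leaves that enter $M^*$ through a given $a^*$ and leave it through a given $b^*$.

A band is compact and open in $\cL$, is linearly ordered, and has finite positive measure. The group $G_S$ acts freely on the bands, with finitely many orbits by compactness of $\Lambda$. The bands of $M$ span disjoint rectangles in $M^*$. So the image $\cT_M\subset\cT$ of $M^*$ is a simplicial tree, with one edge for each band. It is complete, because there are finitely many edge lengths.

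For $z\in\cR$, let $p(z)\in\cT$ be the image of $\gamma(z)$.

\begin{proposition}\label{pr:p}
The map $p$ extends to a continuous equivariant map $p:\tS\to\cT$ with $p\circ\tF=p$. Moreover $p(M)\subset\cT_M$ for every piece $M$, and $p(O(w))\subset A_w$ for every wall $w$.
\end{proposition}

\begin{proof}
The map $\gamma$ is continuous on the Baire space $\cR$. It is nowhere locally constant, because $T_k^{-1}\gamma(z)\neq\gamma(z)$ for close returns. So the regular leaves of the form $\gamma(u)$, $u\in\cR$, are dense in $\cL$.

Fix $\varepsilon>0$. In each band, \emph{mark} a finite non empty set of such leaves, so that every interval of the band without a marked leaf has measure less than $\varepsilon$. Do this equivariantly. Using Lemma \ref{l:walltube}, attach to each marked leaf $\gamma(u)$ a tube through $u$, again equivariantly.

We can arrange that all the half-planes of the tubes attached to the bands of one piece are pairwise disjoint. Indeed, the marked leaves that leave the piece through a wall $b$ have distinct ends, which form finitely many orbits of the stabilizer of $b$. This group acts freely and properly on the open arc at infinity of $L(b)$. It therefore suffices to take the half-planes small enough, and the same goes for the past. The tubes attached to one piece are then pairwise disjoint and form a locally finite family. An orbit meets at most two of them, since it lies in at most one of the corresponding sets $B^-$ and at most one of the sets $B^+$.

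Let $x\in\overline{\cR}$. Choose a piece $M$ whose closure contains $x$, and a small disk $N$ around $x$, contained in $M$ or in $O(w)$ for a wall $w$ of $M$. We may assume that $N$ meets at most one tube attached to $M$. Let $z,z'\in N\cap\cR$. Both $\gamma(z)$ and $\gamma(z')$ meet $M^*$.

We claim that at most five marked leaves of $M$ separate $\gamma(z)$ from $\gamma(z')$. Otherwise one of these leaves has a tube $Y$ that misses $N$ and the orbits of $z$ and $z'$. By Lemma \ref{l:tube}(1), both orbits stay on the same side of $Y$. But their limits $\omega(z)$ and $\omega(z')$ are outside the closures of the half-planes of $Y$, and are separated by the marked leaf. So the two orbits tend to different ends of the strip, contrary to Lemma \ref{l:tube}(3).

Every leaf separating $\gamma(z)$ from $\gamma(z')$ meets $M^*$, by convexity. In each band these leaves form an interval. This interval is empty or is the whole band, unless the band contains $\gamma(z)$ or $\gamma(z')$. By the claim, at most seven bands are involved, and the marked leaves cut these intervals into at most twelve parts. Hence
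$$d(p(z),p(z'))\leq12\varepsilon.$$
Since $\cT_M$ is complete, $p$ extends continuously to $\overline{\cR}$, and the stated properties pass to the limit.

The remaining points project into $P$, which is disjoint from the sections. Cover $P$ by finitely many closed disks that miss the sections. Extend $p$ over one lift of each disk in turn, with values in the corresponding tree $\cT_M$, and over the other lifts by equivariance. This is possible because a tree is an absolute retract. The relation $p\circ\tF=p$ is automatic at fixed points.
\end{proof}

\subsection{Proof of Proposition \ref{pr:model}}

We first build a model that may have saddle connections, and then collapse them.

\medskip\noindent\emph{The surface.}
Let $\cT'$ be the tree dual to the walls. It has one vertex for each piece and one edge $e_w\simeq[0,1]$ for each wall $w$, oriented from the right of $w$ to its left. Put
$$\tilde X=\bigcup_wA_w\times e_w\subset\cT\times\cT',\qquad X=\tilde X/G_S.$$
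The space $X$ consists of one flat cylinder for each section, the factor $e_w$ being horizontal. The boundary circles are glued onto the finite graph $\cT_M/\mathrm{Stab}(M)$.

A band has one entrance wall and one exit wall, and both cross it in the same direction. So each edge of the graph joins one segment of an outgoing boundary circle to one segment of an incoming boundary circle, by a translation. Thus $X$ is a pinched translation surface, whose singular points are the vertices of the graph.

There is no closed horizontal trajectory avoiding the singular points. Such a trajectory would lift to the product of a point $y\in\cT$ with a line of $\cT'$ invariant by some $T\neq\mathrm{Id}$. At each vertex $M$ of this line, $y$ would be interior to an edge of $\cT_M$. A leaf with image $y$ that crosses one wall of the line would then pass through all the corresponding bands. It would be the axis of $T$, contrary to Proposition \ref{pr:lam}.

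\medskip\noindent\emph{The map.}
Choose disjoint closed collars of the sections, so thin that $\tF$ sends each lifted collar entirely to its left. Let $\theta:\tS\to\cT'$ be the equivariant map that projects the collar of $w$ onto $e_w$ and sends the rest of each piece to its vertex. Let $\theta_t(x)$, $t\in[0,1]$, run at constant speed along the segment from $\theta(x)$ to $\theta(\tF(x))$.

This segment is positively oriented. If it meets the interior of $e_w$, then $x\in O(w)$ and so $p(x)\in A_w$. Moreover $\cT_M$ is the union of the $A_w$, $w\subset\partial M$. Hence $x\mapsto(p(x),\theta_t(x))$ takes its values in $\tilde X$ and induces a homotopy $h_t:S\to X$. Since $p\circ\tF=p$, we have $h_1=h_0\circ F$. The paths $t\mapsto h_t(x)$ are horizontal, and are constant on $P$.

The preimage by $h_0$ of an open cylinder is the corresponding open collar. It is mapped properly, by a map inducing an isomorphism of fundamental groups. So $h_0$ has degree one, for the natural orientation of $X$.

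Along the orbit of $z\in\cR$, these paths concatenate into a horizontal path of infinite length in both directions. It crosses the core circles of the cylinders at infinitely many distinct points. Indeed, the projection of $\gamma(z)$ is not closed, and a point of $A_w$ corresponds to at most two leaves crossing $w^*$.

\medskip\noindent\emph{Collapsing the saddle connections.}
The space $X$ has finitely many horizontal saddle connections. Remove them together with the singular points. By the classical decomposition of translation flows (see \cite{St}), what remains is a finite union of open sets in each of which every infinite half-trajectory is dense. In each of these sets, choose a simple closed transversal and a closed collar of it, foliated by horizontal segments.

Outside the open collars, $X$ is the union of two parts. The first consists of finitely many families of horizontal segments going from a collar to a collar, each parametrized by an open interval. The second is a finite graph made of the singular points, the saddle connections and segments of separatrices. Collapse each segment of the first part to a point, and the whole second part to a single point. This defines a map $\kappa:X\to X'$.

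Give each collar the product flat structure defined by the transverse measure and its horizontal coordinate. Then $X'$ is a pinched translation surface with one singular point. The map $\kappa$ has degree one and sends horizontal paths to horizontal paths. A closed trajectory or a saddle connection of $X'$ would come from a closed trajectory or a saddle connection of $X$ meeting a collar. There is none, so $X'$ is an irrational bouquet.

Finally, the path followed in $X$ by a non fixed recurrent orbit is not contained in the union of the saddle connections, since it crosses the core circles at infinitely many points. It therefore contains an infinite half-trajectory, and so crosses a collar. The homotopy $\kappa\circ h_t$ shows that $F$ is modelled on $X'$.\qed

\end{document}
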